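\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,url}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Green--Tao theorem with few or narrow progressions]
{On the Green--Tao theorem for sets with few progressions
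or no narrow progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq 3$. We prove that if a set of relative density $\delta$ in the primes
up to $N$ has at most $\eta N^2/(\log N)^k$ arithmetic progressions of length $k$,
then $\delta\ll\exp(-(\log(1/\eta))^{c_k})$. This holds in the whole range
$1/N\leq\eta\leq1$ and is best possible apart from the value of $c_k>0$. We also
show that the bound $\delta\ll\exp(-(\log\log\log N)^{c_k})$ of Ter\"av\"ainen and
Wang for progression-free sets remains true when only the progressions of common
difference at most $(\log N)^{k2^{k-3}+\eps}$ are forbidden.

The proofs combine the recent quasipolynomial bound in Szemer\'edi's theorem with
a dense model theorem that uses two sieve majorants and works at polylogarithmic
scales.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Green and Tao~\cite{GT}, a subset of the primes of positive
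relative density contains $k$-term arithmetic progressions ($k$-APs) for every
$k$. The quantitative problem is to bound the relative density
\[
\delta(\CA)=\frac{|\CA|}{|[N]\cap\PP|}
\]
of a set $\CA\subseteq[N]\cap\PP$ without nontrivial $k$-APs, where $\PP$ is the
set of primes and $[N]=\{1,\dots,N\}$. For $k=3$ this was studied by
Green~\cite{Green} and by Helfgott and de Roton~\cite{HR}. For longer
progressions, Ter\"av\"ainen and Wang~\cite[Theorem~1.1]{TW} sharpened a result of
Rimani\'c and Wolf~\cite{RW} to
\begin{equation}\label{eq:TW}
\delta(\CA)\ll
\begin{cases}
(\log\log N)^{-c_4},&k=4,\\
\exp(-(\log\log\log N)^{c_k}),&k\geq5.
\end{cases}
\end{equation}

These bounds were transferred from the integers, where the situation has since
changed. Let $r_k(M)$ be the size of the largest subset of $[M]$ without
nontrivial $k$-APs, and put $\rho_k(M)=r_k(M)/M$. The inputs to~\eqref{eq:TW} were
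the estimates for $\rho_k$ of Green--Tao~\cite{GT4} and
Leng--Sah--Sawhney~\cite{LSS}. A recent preprint of
OpenAI~\cite[Theorem~1.1]{OAI} shows that for each $k\geq3$ there are
$a_k,\alpha_k>0$ with
\begin{equation}\label{eq:OAI}
\rho_k(M)\ll_k\exp\big(-a_k(\log M)^{\alpha_k}\big)\qquad(M\geq2).
\end{equation}
The case $k=3$ is due to Kelley and Meka~\cite{KM}. If we simply forget that the
elements of a progression-free set $\CA$ are prime, we get
\begin{equation}\label{eq:direct}
\delta(\CA)\ll(\log N)\rho_k(N),
\end{equation}
which by~\eqref{eq:OAI} supersedes~\eqref{eq:TW}. Conversely, some translate of an
extremal subset of $[N]$ contains a proportion $\gg\rho_k(N)$ of the primes up to
$N$. Thus only the factor $\log N$ separates the two problems.

That factor becomes decisive once the hypothesis on $\CA$ is relaxed. Behrend's
construction~\cite{Behrend} gives subsets of $[N]$ as dense as the primes which
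have at most $N^2\exp(-c(\log\log N)^2)$ progressions, none of them with common
difference below $\exp(c(\log\log N)^2)$. So no estimate for $\rho_k$, applied
directly, can show that a dense set of primes has $\gg N^2/(\log N)^k$
progressions, or that it has a \emph{narrow} progression, meaning one whose common
difference is $(\log N)^{O(1)}$. The counting result~\cite[Theorem~6.2]{TW} does
neither, since it concerns differences divisible by all primes up to a power of
$\log N$. For \emph{fixed} relative density, narrow progressions were found by Tao
and Ziegler~\cite{TZ}. Shao~\cite{Shao17,Shao26} made the power of $\log N$
explicit, and his most recent exponent is $k2^{k-3}+\eps$.

Our main result is a density bound under both relaxations. Write $T_H(\CA)$ for
the number of pairs $(n,d)$ with $1\leq d\leq H$ and
$n,n+d,\dots,n+(k-1)d\in\CA$.

\begin{theorem}[Density bound]\label{thm:main}
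For every $k\geq3$ there is $c_k>0$ with the following property. Let
$B>k2^{k-3}$, $\eps>0$, $N\geq100$, $(\log N)^B\leq H\leq N$ and $0<\eta\leq1$.
Assume that either
\begin{enumerate}[\rm(a)]
\item $\eta\geq1/\log H$, or
\item $\eta\geq1/H$ and $H\geq\exp((\log N)^\eps)$.
\end{enumerate}
If $\CA\subseteq[N]\cap\PP$ satisfies $T_H(\CA)\leq\eta NH/(\log N)^k$, then
\[
\delta(\CA)\ll_{k,B,\eps}\exp\big(-(\log(1/\eta))^{c_k}\big).
\]
\end{theorem}

For each $\eta$ and $H$ the bound has the correct shape
(Proposition~\ref{prop:sharp}). The two extreme values of $H$ give the following
statements.

\begin{corollary}[Counting progressions]\label{cor:count}
For every $k\geq3$ there is $C_k$ such that if $\CA\subseteq[N]\cap\PP$ has
relative density $\delta>0$ and $\log N\geq(\log(3/\delta))^{C_k}$, then the
number of nontrivial $k$-APs in $\CA$ is at least
\[
\exp\big(-(\log(3/\delta))^{C_k}\big)\frac{N^2}{(\log N)^k}.
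\]
\end{corollary}

\begin{corollary}[Narrow progressions]\label{cor:narrow}
Let $k\geq3$, $B>k2^{k-3}$ and $N\geq100$. If $\CA\subseteq[N]\cap\PP$ has no
nontrivial $k$-AP of common difference at most $(\log N)^B$, then
\[
\delta(\CA)\ll_{k,B}\exp\big(-(\log\log\log N)^{c_k}\big).
\]
\end{corollary}

Corollary~\ref{cor:count} applies down to densities $\exp(-(\log N)^c)$, as
\eqref{eq:direct} does, and it gives the expected power of $\log N$ throughout.
Corollary~\ref{cor:narrow} makes Shao's theorem quantitative. For $k\geq5$ it
reaches the conclusion~\eqref{eq:TW} with only polylogarithmically many common
differences excluded.

We fall short in two respects. First, we do not improve the exponent $\alpha_k$
for sets with no $k$-APs at all; as noted above, that would amount to
improving~\eqref{eq:OAI}. Our proof allows any $c_k<\alpha_k^2$, and any
$c_k<\alpha_k$ in case~(a). Second, we expect~(b) to hold without the extra
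condition on $H$. This would replace $\log\log\log N$ by $\log\log N$ in
Corollary~\ref{cor:narrow}, but we have not been able to prove it.

\subsection{Proof outline}

We use the transference principle of~\cite{Green,GT}. The bound~\eqref{eq:OAI}
enters only in the last step, and Theorem~\ref{thm:transfer}, which bounds
$\delta(\CA)$ in terms of $\rho_k$, does not depend on it.

The task is to model a function $0\leq f\leq\nu$, where $\nu$ is a sieve majorant,
by a bounded function. To reach accuracy $\tau$, the dense model theorem of
Gowers~\cite{Gowers} and Reingold--Trevisan--Tulsiani--Vadhan~\cite{RTTV} requires
$\nu-1$ to have uniformity norm $\exp(-\tau^{-O(1)})$. All primes up to
$\exp(\tau^{-O(1)})$ must then be removed by the $W$-trick, which is far too
expensive here. Ter\"av\"ainen and Wang reduce this cost by means of Type~I and
Type~II estimates for nilsequences, but these are not available at polylogarithmic
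scales.

Instead we take $u=\tau^{-O(1)}$ and treat three ranges of sifting primes
differently. The primes up to $u^{4k}$ are not sifted at all. This costs a factor
$\log u$ in the density, which~\eqref{eq:OAI} can absorb; a logarithmic loss from
small primes is tolerated in a similar spirit in~\cite{HR}. The primes between
$u^{4k}$ and $e^u$ define an intermediate majorant $\nu_0$, a Cram\'er model as
in~\cite{TT}. The primes beyond $e^u$ account for $\nu-\nu_0$. This difference is
exponentially uniform, so the classical argument lets us replace $\nu$ by $\nu_0$.

The key step is to replace $\nu_0$ by a constant, although $\nu_0-1$ is only
polynomially uniform. We exploit the fact that $\nu_0$ has bounded correlations at
a large power of $u$ points simultaneously. On a random grid of that size, $\nu_0$
therefore obeys a Chernoff bound. The relevant test functions have so few
restrictions to the grid that a union bound handles all of them. Sampling of this
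kind is familiar from work on the cut norm~\cite{AFKK}, and Conlon and
Gowers~\cite{CG} used union bounds over test functions to construct dense models
in random sets. Chernoff bounds under one-sided correlation hypotheses appear
in~\cite{PS}. Finally, the dense model is fed into Shao's counting
lemma~\cite{Shao26}, which is the source of the exponent $k2^{k-3}$.

\subsection{Organisation of the paper}

Section~\ref{sec:model} contains the dense model theorem. In
Section~\ref{sec:sieve} we construct the two majorants and estimate their
correlations. Section~\ref{sec:count} states the counting lemma and verifies the
remaining pseudorandomness conditions. The results above are deduced in
Section~\ref{sec:final}.

\subsection{Notation}

We fix $k\geq3$ and put $s=k-1$. Implied constants may depend on $k$, $B$ and
$\eps$. The letter $p$ denotes a prime, and $x_+=\max(x,0)$. Averages over finite
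sets are written $\E$, and expectations over auxiliary random choices are written
$\bE$. We often use the trivial bound $\rho_k(M)\geq1/M$.

Let $G=\Z/Q\Z$, where $Q$ is a large prime. For an integer $1\leq H\leq Q$ and
real functions on $G$, set
\[
\Lambda_H(f_1,\dots,f_k)=\E_{n\in G}\E_{d\in[H]}\prod_{j=1}^kf_j(n+(j-1)d),
\qquad\Lambda_H(f)=\Lambda_H(f,\dots,f).
\]
Let $\|F\|_H$ be the maximum of $|\Lambda_H(f_1,\dots,f_k)|$ over all tuples in
which one entry is $F$ and the others take values in $[-1,1]$. In particular,
$|\E_GF|\leq\|F\|_H$.

\section{A dense model theorem with two majorants}\label{sec:model}

In this section $1\leq S\leq H\leq Q$ are integers. Put
$I=\{k!\,j:j\in[S]\}\subseteq\Z$ and $\Omega=G\times I^s$. We lift a function
$F\colon G\to\R$ to $\Omega$ by
\[
F^*(n,\vec x)=F(n+x_1+\dots+x_s),
\]
so that $\E_\Omega F^*=\E_GF$.

\begin{definition}[Cut norm]
A \emph{cylinder function} is a product of $s$ functions $\Omega\to\{-1,1\}$, the
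$\ell$th of which does not depend on $x_\ell$. We define
$\|F\|_\square=\max_\zeta|\E_\Omega F^*\zeta|$, where $\zeta$ ranges over the
cylinder functions.
\end{definition}

As in Zhao's version of the transference principle~\cite{Zhao}, it matters that
products of cylinder functions are again cylinder functions.

\begin{definition}[Spread function]\label{def:spread}
Let $m$ be a positive integer and let $\kappa\geq0$. Choose $n\in G$ and
$x_{\ell,i}\in I$, for $\ell\in[s]$ and $i\in[m]$, uniformly and independently.
For $\vec i\in[m]^s$ put $h_{\vec i}=x_{1,i_1}+\dots+x_{s,i_s}$. A function
$\nu_0\colon G\to\R_{\geq0}$ is \emph{$(m,\kappa)$-spread} if there is an event
$\CG$ of probability at least $1-\kappa$ such that
\[
\bE\,1_{\CG}\prod_{\vec i\in T}\nu_0(n+h_{\vec i})\leq10^{|T|}
\qquad\text{for every }T\subseteq[m]^s.
\]
\end{definition}

The point of the next lemma is that its error is linear in $D$.

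\begin{lemma}[Sampling]\label{lem:sampling}
Let $\nu_0\colon G\to[0,L]$ be $(m,\kappa)$-spread. Let $\zeta_1,\dots,\zeta_D$ be
cylinder functions, and put $\psi=(D^{-1}\sum_j\zeta_j)_+$. Then
\[
\E_\Omega\,\nu_0^*\psi\leq20\,\E_\Omega\,\psi+L\Big(\frac{2sD}{m}+\kappa\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of all functions $a\colon[m]^s\to[0,1]$ of the form
\[
a=\Big(\frac1D\sum_{j=1}^D\prod_{\ell=1}^sa_{j,\ell}\Big)_+,
\]
where $a_{j,\ell}\colon[m]^s\to\{-1,1\}$ does not depend on the $\ell$th
coordinate. This set is deterministic, and $|\mathcal F|\leq2^{sDm^{s-1}}$.

Make the random choices of Definition~\ref{def:spread}. Put
$X_{\vec i}=\nu_0(n+h_{\vec i})/L\in[0,1]$ and
\[
Y_a=\sum_{\vec i\in[m]^s}a(\vec i)\Big((\log2)X_{\vec i}-\frac{10}{L}\Big),
\qquad Y=\max_{a\in\mathcal F}Y_a.
\]
Fix $a\in\mathcal F$. Using $2^v\leq1+v$ for $v\in[0,1]$, expanding the product
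and applying spreadness to each term, we obtain
\[
\bE\,1_\CG\prod_{\vec i}2^{a(\vec i)X_{\vec i}}
\leq\bE\,1_\CG\prod_{\vec i}\big(1+a(\vec i)X_{\vec i}\big)
\leq\prod_{\vec i}\Big(1+\frac{10a(\vec i)}{L}\Big).
\]
Hence $\bE\,1_\CG e^{Y_a}\leq1$, and so $\bE\exp(1_\CG Y)\leq1+|\mathcal F|$. We
apply Jensen's inequality to this, and use $Y\leq m^s\log2$ outside $\CG$. The
result is
\begin{equation}\label{eq:EY}
\bE Y\leq(2sDm^{s-1}+\kappa m^s)\log2.
\end{equation}

For every outcome, the function $\vec i\mapsto\psi(n,x_{1,i_1},\dots,x_{s,i_s})$
belongs to $\mathcal F$. Moreover, for each $\vec i$ the point
$(n,x_{1,i_1},\dots,x_{s,i_s})$ is uniformly distributed on $\Omega$. Therefore
\[
\bE Y\geq\frac{m^s}{L}\big((\log2)\,\E_\Omega\,\nu_0^*\psi-10\,\E_\Omega\,\psi\big).
\]
Since $10/\log2<20$, comparison with~\eqref{eq:EY} proves the lemma.
\end{proof}

\begin{proposition}[Dense model]\label{prop:model}
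Let $\nu\colon G\to\R_{\geq0}$ satisfy $\E_G\nu\leq2$, let
$\nu_0\colon G\to[0,L]$ be $(m,\kappa)$-spread, and let $D$ be a positive integer.
For every $f$ with $0\leq f\leq\nu/20$ there is $g\colon G\to[0,1]$ such that
\[
\|f-g\|_H\ll_kD^{-1/2}+2^D\|\nu-\nu_0\|_\square
+L\Big(\frac Dm+\kappa\Big)+\frac SH.
\]
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the convex hull of the dual functions
\begin{equation}\label{eq:dual}
n\mapsto\E_{d\in[H]}\prod_{j\neq i}f_j(n+(j-i)d),
\qquad i\in[k],\quad f_j\colon G\to\{-1,1\}.
\end{equation}
By multilinearity, $\|F\|_H=\max_{\phi\in\mathcal K}\E_GF\phi$. As
in~\cite{Gowers,RTTV}, the minimax theorem gives
\begin{equation}\label{eq:minimax}
\min_{0\leq g\leq1}\|f-g\|_H
=\max_{\phi\in\mathcal K}\big(\E_Gf\phi-\E_G\phi_+\big)
\leq\frac1{20}\max_{\phi\in\mathcal K}\E_G(\nu-20)\phi_+.
\end{equation}

Suppose first that $\phi$ is the function~\eqref{eq:dual}, and list the numbers
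$j-i$ with $j\neq i$ as $q_1,\dots,q_s$. In the average defining
$\phi^*(n,\vec x)$, replace $d$ by $d-\sum_rx_r/q_r$. This is a shift by an
integer of size $O(S)$, so the average changes by $O(S/H)$. The argument of the
$\ell$th factor becomes $n+q_\ell d+\sum_r(1-q_\ell/q_r)x_r$, which does not
involve $x_\ell$. Thus for each $d$ the product is a cylinder function. By taking
convex combinations, for every $\phi\in\mathcal K$ there is a random cylinder
function $\zeta$ with $\phi^*=\bE\zeta+O(S/H)$ uniformly on $\Omega$.

Let $\zeta_1,\dots,\zeta_D$ be independent copies of $\zeta$, and put
$\psi=(D^{-1}\sum_j\zeta_j)_+$. A variance computation gives
$\bE|\psi-\phi_+^*|\leq D^{-1/2}+O(S/H)$ at each point of $\Omega$. Since
$\E_G|\nu-20|\leq22$, it follows that
\begin{equation}\label{eq:approx}
\E_G(\nu-20)\phi_+\leq\bE\,\E_\Omega(\nu^*-20)\psi+O(D^{-1/2}+S/H).
\end{equation}

Now fix $\zeta_1,\dots,\zeta_D$. By Fourier expansion on $\{-1,1\}^D$, the
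function $\psi$ is a linear combination of the $2^D$ cylinder functions
$\prod_{j\in J}\zeta_j$, $J\subseteq[D]$, with coefficients in $[-1,1]$. Hence
\[
\E_\Omega(\nu^*-20)\psi\leq2^D\|\nu-\nu_0\|_\square+\E_\Omega(\nu_0^*-20)\psi.
\]
We bound the last term by Lemma~\ref{lem:sampling} and substitute
into~\eqref{eq:approx} and~\eqref{eq:minimax}.
\end{proof}

\section{Correlations of the sieve majorants}\label{sec:sieve}

We use the fundamental lemma of sieve theory in the following form;
see~\cite[Lemma~6.8]{FI}.

\begin{lemma}[Fundamental lemma]\label{lem:FL}
Let $t\geq1$, $z\geq2$ and $v\geq9t+1$, and let $\mathcal P$ be a set of primes
less than $z$. There are weights $\lambda_d^\pm\in[-1,1]$ with $\lambda_1^\pm=1$,
supported on squarefree $d\leq z^v$ composed of primes in $\mathcal P$, such that
for all positive integers $n$
\[
\sum_{d\mid n}\lambda_d^-\leq1_{p\nmid n\text{ for all }p\in\mathcal P}
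\leq\sum_{d\mid n}\lambda_d^+.
\]
If $\varrho$ is multiplicative and $0\leq\varrho(p)\leq\min(t,p/2)$ for
$p\in\mathcal P$, then
\[
\sum_d\lambda_d^\pm\frac{\varrho(d)}d
=(1+O_t(e^{-v}))\prod_{p\in\mathcal P}\Big(1-\frac{\varrho(p)}p\Big).
\]
\end{lemma}

\subsection{The majorants}

Fix $B>k2^{k-3}$ and a positive integer $t_0$, which will be chosen in terms of
$k$ and $B$ in Section~\ref{sec:count}. Let $H$ and $u$ be integers with
\begin{equation}\label{eq:standing}
(\log Q)^B\leq H\leq Q,\qquad u_0\leq u\leq(\log H)^{1/(3k)},
\end{equation}
where $u_0$ is sufficiently large in terms of $k$ and $B$. Then $H$ and $Q$ are
large, and both $e^u$ and $\log\log Q$ are $H^{o(1)}$. Let $W\leq4^u$ be a
positive integer with no prime factor exceeding $u$, and let $0\leq b<W$. The case
$W=1$ suffices for Theorem~\ref{thm:main}. Set
\[
S=\lfloor H/u\rfloor,\qquad w=u^{4k},\qquad y=e^u,\qquad z=Q^{1/u},
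\qquad Z=Q^{1/(100t_0)},
\]
so that $w<y<z<Z$. Write $V(a,a')=\prod_{a<p\leq a'}(1-1/p)$, and let
$\chi_{a,a'}$ be the indicator of the integers with no prime factor in $(a,a']$.

Let $\lambda_d=\lambda_d^+$ be the weights of Lemma~\ref{lem:FL} for the primes in
$(z,Z]$, with $t=1$ and $v=10$. Put
\[
\theta(n)=\sum_{d\mid n}\lambda_d\geq\chi_{z,Z}(n),\qquad
\beta=\sum_d\frac{\lambda_d}d.
\]
As $\beta$ is the mean value of $\theta$, we have $V(z,Z)\leq\beta\ll V(z,Z)$, so
$\beta\asymp1/u$. Identifying $G$ with $[Q]$, we define
\[
\nu_0(n)=\frac{\chi_{w,y}(Wn+b)}{V(w,y)},\qquad
\nu(n)=\frac{\chi_{w,z}(Wn+b)\,\theta(Wn+b)}{\beta V(w,z)}.
\]
By Mertens' theorem,
\begin{equation}\label{eq:major}
\nu(n)\asymp\frac{\log Q}{\log u}
\qquad\text{if $Wn+b$ is a prime exceeding $Z$.}
\end{equation}
Since $Wn+b\leq Q^2$ has at most $2u$ prime factors exceeding $z$, we also have
\begin{equation}\label{eq:sup}
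0\leq\nu\leq4^u\log Q,\qquad0\leq\nu_0\leq V(w,y)^{-1}\leq u.
\end{equation}

We deal with reduction modulo $Q$ as follows. Given $h_1,\dots,h_t\in G$, we can
partition $[Q]$ into at most $t+1$ intervals $J$, and choose integers
$h_i^J\equiv h_i\pmod Q$, so that $n+h_i^J\in[Q]$ for all $n\in J$ and all $i$. We
call these the \emph{unwrapping intervals}. If $h\in G\setminus\{0\}$ is
represented by $r\in[Q-1]$, put
\[
\sigma_a(h)=\sum_{p>a,\ p\mid r(Q-r)}\frac1p,
\qquad\text{so that}\qquad e^{\sigma_a(h)}\ll\log\log Q.
\]
If $h_i-h_j=h\neq0$, then $|h_i^J-h_j^J|$ is $r$ or $Q-r$. Hence $\sigma_a(h)$
includes every prime $p>a$ dividing $h_i^J-h_j^J$.

\begin{lemma}[Divisor average]\label{lem:divisor}
Fix $C\geq1$, and assume that $u_0\geq C$. Let $a\in\{w,y\}$ and $h\in G$, and let
$q$ be an integer with $1\leq|q|\leq C$. If $X$ is an interval of integers with
$H^{1/2}\leq|X|\leq Q$, then
\[
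\frac1{|X|}\sum_{j\in X,\ h+qj\neq0}\big(e^{C\sigma_a(h+qj)}-1\big)\ll_C\frac1a.
\]
\end{lemma}

\begin{proof}
At most one $j\in X$ has $h+qj=0$, and we omit it from all sums. Let
$r_j\in[Q-1]$ represent $h+qj$. We have $|X|\geq a$. By Cauchy--Schwarz and the
symmetry between $r_j$ and $Q-r_j$, it is enough to show that
\[
\frac1{|X|}\sum_j\exp\Big(2C\sum_{p>a,\ p\mid r_j}\frac1p\Big)\leq1+O_C(1/a).
\]
The primes $p>a\log Q$ contribute at most $1/a$ to the inner sum, so we may
discard them. The exponential is then at most
\[
\prod_{p\mid r_j,\ a<p\leq a\log Q}\Big(1+\frac{C'}p\Big)
\]
for some $C'=O_C(1)$. The $r_j$ form $O_C(1)$ progressions of step $q$. Thus an
integer $d$ coprime to $q$ divides $r_j$ for at most $|X|/d+O_C(1)$ values of $j$.
Expanding the product, we bound its average by
\[
\prod_{p>a}\Big(1+\frac{C'}{p^2}\Big)
+O_C\Big(\frac{(\log(a\log Q))^{C'}}{|X|}\Big)=1+O_C(1/a).\qedhere
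\]
\end{proof}

\subsection{Correlations of bounded order}

For distinct $h_1,\dots,h_t\in G$, put
\[
\CE_a(\vec h)=\frac1a+\exp\Big(C_0\sum_{i<j}\sigma_a(h_i-h_j)\Big)-1,
\]
where $C_0$ is sufficiently large in terms of $t_0$.

\begin{lemma}[Mixed correlations]\label{lem:corr}
Let $t\leq t_0$ and let $h_1,\dots,h_t\in G$ be distinct. There is a number
$\mathfrak S(\vec h)$ such that, for every choice of
$\nu_1,\dots,\nu_t\in\{\nu,\nu_0\}$,
\begin{align}
\E_{n\in G}\prod_{i=1}^t\nu_i(n+h_i)&=1+O(\CE_w(\vec h)),\label{eq:corr1}\\
\E_{n\in G}\prod_{i=1}^t\nu_i(n+h_i)
&=\mathfrak S(\vec h)+O\big(u^t(\CE_y(\vec h)+e^{-u/20})\big).\label{eq:corr2}
\end{align}
\end{lemma}

\begin{proof}
Let $U=\{i:\nu_i=\nu\}$ and fix an unwrapping interval $J$. Put
$\Delta=\prod_{i<j}|h_i^J-h_j^J|$, so that $1\leq\Delta\leq Q^{t^2}$. Let
$\varrho(p)$ be the number of distinct residues modulo $p$ among the $h_i^J$,
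where $i$ ranges over $[t]$ if $w<p\leq y$, and over $U$ if $y<p\leq z$. These
primes do not divide $W$. The factors $\chi_{w,y}$ and $\chi_{w,z}$ therefore
exclude exactly $\varrho(p)$ classes of $n$ modulo $p$.

Expand the factors $\theta$. This gives a sum over at most $Q^{1/10}$ tuples
$\vec d=(d_i)_{i\in U}$. The conditions $d_i\mid W(n+h_i^J)+b$ are either
inconsistent or define one residue class, whose modulus has all its prime factors
in $(z,Z]$. Let $\mu(\vec d)$ be the density of their solution set. We apply
Lemma~\ref{lem:FL} with $v=u/10$ to the primes in $(w,z]$. The number of solutions
$n\in J$ that avoid the excluded classes is
\[
(1+O(e^{-u/10}))\,|J|\,\mu(\vec d)\prod_{w<p\leq z}\Big(1-\frac{\varrho(p)}p\Big)
+O(Q^{1/5}).
\]
To sum this over $\vec d$, note that
\[
\sum_{\vec d}\mu(\vec d)\leq\prod_{z<p\leq Z}(1+2^t/p)\ll u^{O(1)}.
\]
If the $d_i$ are pairwise coprime, then $\mu(\vec d)=\prod_id_i^{-1}$. If a prime
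$p$ divides two of them, then $\mu(\vec d)=0$ unless $p\mid\Delta$. Since $\Delta$
has $O(u)$ prime factors exceeding $z$, the same Euler product bound gives
\[
\sum_{\vec d}\Big|\mu(\vec d)-\prod_id_i^{-1}\Big|
\ll u^{O(1)}\Big(\sum_{p>z}\frac1{p^2}+\sum_{p>z,\ p\mid\Delta}\frac1p\Big)
\ll\frac{u^{O(1)}}z.
\]
Now $\sum_{\vec d}\prod_i(\lambda_{d_i}/d_i)=\beta^{|U|}\gg u^{-t}$ and $z>e^u$.
Restoring the normalising factors, we conclude that
\begin{equation}\label{eq:interval}
\sum_{n\in J}\prod_{i=1}^t\nu_i(n+h_i)
=(1+O(e^{-u/20}))\,|J|\,\mathfrak S_J\mathfrak S_J'+O(Q^{1/2}),
\end{equation}
where
\[
\mathfrak S_J=\prod_{w<p\leq y}\frac{1-\varrho(p)/p}{(1-1/p)^t},\qquad
\mathfrak S_J'=\prod_{y<p\leq z}\frac{1-\varrho(p)/p}{(1-1/p)^{|U|}}.
\]

Each Euler factor is $1+O(p^{-2})$ if $p\nmid\Delta$, and $1+O(p^{-1})$ otherwise.
Hence $\mathfrak S_J\mathfrak S_J'=1+O(\CE_w(\vec h))$ and
$\mathfrak S_J'=1+O(\CE_y(\vec h))$. As $e^{-u/20}\ll1/w$,
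summing~\eqref{eq:interval} over $J$ gives~\eqref{eq:corr1}. Finally,
$\mathfrak S_J\leq u^t$ does not depend on $U$, so~\eqref{eq:corr2} holds with
$\mathfrak S(\vec h)=Q^{-1}\sum_J|J|\mathfrak S_J$.
\end{proof}

\subsection{Correlations of large order}

For $\nu_0$ alone we can let the number of shifts grow with $u$.

\begin{lemma}[Spreadness]\label{lem:spread}
The function $\nu_0$ is $(u^2,u^{-2})$-spread.
\end{lemma}

\begin{proof}
Put $m=u^2$ and $R=m^s=u^{2k-2}$. In the setting of Definition~\ref{def:spread},
let $\CG$ be the event that the $R$ shifts $h_{\vec i}$ are distinct in $G$ and
that
\begin{equation}\label{eq:good}
\sum_{\{\vec i,\vec j\}}\sigma_w(h_{\vec i}-h_{\vec j})\leq1,
\end{equation}
where the sum is over unordered pairs of distinct indices. This event does not
depend on $n$. If $\vec i\neq\vec j$, then after conditioning on all but one
suitable variable, $h_{\vec i}-h_{\vec j}$ is uniform on a progression of step
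$k!$ and length $S$. By Lemma~\ref{lem:divisor} and Markov's inequality, $\CG$
fails with probability $O(R^2(1/S+1/w))=O(u^{-4})$. This is at most $u^{-2}$.

Fix shifts for which $\CG$ holds, and let $h_1,\dots,h_t$ be any $t\geq1$ of them.
It suffices to prove that
\begin{equation}\label{eq:ten}
\E_{n\in G}\prod_{i=1}^t\nu_0(n+h_i)\leq10.
\end{equation}
Take an unwrapping interval $J$. For $w<p\leq y$, let $\varrho(p)\leq R$ be the
number of distinct residues of the $h_i^J$ modulo $p$. We use Brun's pure sieve,
truncating inclusion--exclusion at the even integer $r=10Ru$. By the Bonferroni
inequalities, the number of $n\in J$ at which the product in~\eqref{eq:ten} is
nonzero is at most
\[
|J|\prod_{w<p\leq y}\Big(1-\frac{\varrho(p)}p\Big)
+\frac{|J|}{(r+1)!}\Big(\sum_{w<p\leq y}\frac{\varrho(p)}p\Big)^{r+1}+(1+Ry)^r.
\]
The sum over $p$ is at most $Ru$, so the second term is at most $|J|e^{-r}$. The
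third is at most $e^{2ur}=\exp(20u^{2k})\leq Q^{1/4}$, by~\eqref{eq:standing}.

We now multiply by $V(w,y)^{-t}/Q$ and sum over $J$. Since
$V(w,y)^{-t}\leq e^{Ru}\leq Q^{1/4}$, the second and third terms contribute at
most $1$ in total. For the first, we use $1-\varrho(p)/p\leq(1-1/p)^{\varrho(p)}$
to get
\[
V(w,y)^{-t}\prod_{w<p\leq y}\Big(1-\frac{\varrho(p)}p\Big)
\leq\exp\Big(2\sum_{w<p\leq y}\frac{t-\varrho(p)}p\Big).
\]
Here $t-\varrho(p)$ is at most the number of pairs $i<j$ with $p\mid h_i^J-h_j^J$.
By~\eqref{eq:good}, the right-hand side is therefore at most $e^2$. As $e^2+1<10$,
this proves~\eqref{eq:ten}.
\end{proof}

\section{The counting lemma and pseudorandomness}\label{sec:count}

At short scales, a linear forms condition can fail because of the points at which
several forms coincide. The following notion of Shao measures this effect.

\begin{definition}[Linear forms condition]
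A \emph{system} is a pair $(\Psi,\CH)$, where $\Psi$ is a finite set of distinct
linear forms in $d$ variables with integer coefficients, and $\CH\subseteq\R^d$ is
a finite, possibly empty, union of hyperplanes. For a partition $\pi$ of $\Psi$
into $|\pi|$ blocks, let $\Pi_\pi\subseteq\R^d$ be the subspace on which forms in
the same block agree. The system has \emph{index at most $B'$} if
\[
|\Psi|-|\pi|\leq B'\operatorname{codim}\Pi_\pi
\qquad\text{whenever }\Pi_\pi\not\subseteq\CH.
\]
A function $\nu\colon G\to\R_{\geq0}$ satisfies the \emph{linear forms condition}
for this system, at scale $H$ and with error $\xi$, if
\[
\Big|\E_{n\in G}\E_{\vec x\in X}1_{\vec x\notin\CH}
\prod_{\psi\in\Psi}\nu(n+\psi(\vec x))-1\Big|\leq\xi
\]
whenever $X\subseteq[-2H,2H]^d$ is a product of intervals of at least $\xi H/2$
integers each.
\end{definition}

\begin{lemma}[Shao's counting lemma]\label{lem:shao}
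Let $B'>k2^{k-3}$. There exist $\gamma_0>0$ and a finite family $\mathscr L$ of
systems of index at most $B'$ such that the following holds for all sufficiently
large primes $Q$ and all sufficiently small $\xi>0$, both in terms of $k$ and
$B'$. Let $\xi^{-2}\leq H\leq Q$. Suppose that $\nu\colon G\to\R_{\geq0}$
satisfies the linear forms condition for every system in $\mathscr L$, at scale
$H$ and with error $\xi$. If $0\leq f\leq\nu$, $0\leq g\leq1$ and
$\|f-g\|_H\leq\xi$, then
\[
\Lambda_H(f)=\Lambda_H(g)+O_{k,B'}(\xi^{\gamma_0}).
\]
\end{lemma}

\begin{proof}
This is a combination of results in~\cite{Shao26}, which build on the
densification method of Conlon, Fox and Zhao~\cite{CFZ}. Choose $m\geq3$ with
$k2^{k-3}(1+4/m)\leq B'$. Let $\mathscr L$ consist of the systems in the
$(k,m)$-linear forms conditions of~\cite[Definition~3.1]{Shao26}, together with
their subcollections. By~\cite[Section~4]{Shao26}, they have index at most
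$k2^{k-3}(1+4/m)$. Our hypothesis gives those conditions with level $\xi$ at scale
$\xi H$, in the terminology of that paper. By~\cite[Proposition~2.3]{Shao26}, the
hypotheses of~\cite[Lemma~2.2]{Shao26} then hold with error
$O(\xi^{1/(m2^{k-2})})$. That lemma gives the claim with
$\gamma_0=1/(m2^{2k-2})$.
\end{proof}

Fix $B'$ with $k2^{k-3}<B'<B$, and let $\mathscr L$ be the resulting family. We
add to it the \emph{cube system}, which has $\CH=\emptyset$ and the forms
\[
k!\,(x_{1,\omega_1}+\dots+x_{s,\omega_s}),\qquad\omega\in\{0,1\}^s.
\]
Its index is trivially at most $2^s-1\leq k2^{k-3}$. Let $t_0$ be the largest
number of forms in a system of $\mathscr L$. Choose $0<c_0<1/10$ so that, when
$H\leq c_0Q$, all the forms take values in $(-Q/2,Q/2)$ on $[-2H,2H]^d$. From now
on, $\nu$ and $\nu_0$ are the majorants of Section~\ref{sec:sieve} for this $t_0$.

\begin{lemma}[Pseudorandomness]\label{lem:pseudo}
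Assume~\eqref{eq:standing} and $H\leq c_0Q$. Then $\E_G\nu\leq2$, and $\nu$
satisfies the linear forms condition for every system in $\mathscr L$, at scale
$H$ and with error $u^{-1/5}$. Moreover,
\begin{equation}\label{eq:cut}
\|\nu-\nu_0\|_\square\ll\exp\big(-u/(30\cdot2^s)\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\E_G\nu$ follows from~\eqref{eq:corr1} with $t=1$. Let
$(\Psi,\CH)\in\mathscr L$, and let $X\subseteq[-2H,2H]^d$ be a product of
intervals of at least $H/(2u)$ integers each. Call $\vec x\in X$ \emph{generic} if
the integers $\psi(\vec x)$, $\psi\in\Psi$, are distinct. They are then distinct
in $G$ as well.

We first show that for any $\nu_\psi\in\{\nu,\nu_0\}$ we have
\begin{equation}\label{eq:degenerate}
\E_{\vec x\in X}1_{\vec x\notin\CH,\ \vec x\text{ not generic}}\,
\E_{n\in G}\prod_{\psi\in\Psi}\nu_\psi(n+\psi(\vec x))\ll e^{-u}.
\end{equation}
Each point counted here partitions $\Psi$ according to the values of the forms.
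This partition $\pi$ has $\Pi_\pi\not\subseteq\CH$ and
$r=\operatorname{codim}\Pi_\pi\geq1$. The proportion of $X$ lying in $\Pi_\pi$ is
at most $(2u/H)^r$. Keep one factor from each block, and bound the others, of
which there are at most $B'r$, by~\eqref{eq:sup}. By~\eqref{eq:corr1}, the average
of the remaining product is $\ll(\log\log Q)^{O(1)}$. So $\pi$ contributes
\[
\ll(\log\log Q)^{O(1)}\Big(\frac{2u(4^u\log Q)^{B'}}H\Big)^r
\leq H^{B'/B-1+o(1)}\ll e^{-u}.
\]
There are $O(1)$ partitions, and~\eqref{eq:degenerate} follows.

Next, by convexity, $\CE_a(\vec h)-1/a$ is at most
$\sum_{i<j}(e^{C\sigma_a(h_i-h_j)}-1)$ with $C=C_0t_0^2$. The difference of two
forms in $\Psi$ has a bounded nonzero coefficient in some variable. Applying
Lemma~\ref{lem:divisor} in that variable, we obtain
\begin{equation}\label{eq:Eavg}
\E_{\vec x\in X}1_{\vec x\text{ generic}}\,
\CE_a\big((\psi(\vec x))_{\psi\in\Psi}\big)\ll1/a\qquad(a\in\{w,y\}).
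\end{equation}
All but a proportion $O(u/H)$ of the points of $X$ are generic and lie outside
$\CH$. By \eqref{eq:corr1}, \eqref{eq:degenerate} and~\eqref{eq:Eavg}, the average
in the linear forms condition is therefore $1+O(1/w)$, which is more than enough.

Finally, take the cube system with $X=[S]^{2s}$. Applying Cauchy--Schwarz $s$
times to remove the factors of a cylinder function, we have
\[
\|\nu-\nu_0\|_\square^{2^s}
\leq\E_{\vec x\in X}\E_{n\in G}\prod_{\psi\in\Psi}(\nu-\nu_0)(n+\psi(\vec x)).
\]
Expand the product. The non-generic points contribute $O(e^{-u})$
by~\eqref{eq:degenerate}. At a generic point we apply~\eqref{eq:corr2}, and the
main terms cancel because they do not depend on the choice between $\nu$ and
$\nu_0$. By~\eqref{eq:Eavg} with $a=y$, the total is
$\ll u^{2^s}e^{-u/20}\ll e^{-u/30}$. This proves~\eqref{eq:cut}.
\end{proof}

\section{Transference and the density bound}\label{sec:final}

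We begin with a local form of the averaging argument of Varnavides~\cite{Var}.

\begin{lemma}[Varnavides averaging]\label{lem:var}
For all integers $1\leq M\leq H\leq Q$ and all $g\colon G\to[0,1]$,
\[
\E_Gg\leq\rho_k(M)+2M^2\Lambda_H(g).
\]
\end{lemma}

\begin{proof}
Let $n\in G$ and $1\leq q\leq H/M$. Select each $j\in[M]$ independently with
probability $g(n+jq)$, and then delete one element from each selected $k$-AP. At
most $r_k(M)$ elements remain. Taking expectations gives
\[
\sum_{j\in[M]}g(n+jq)\leq r_k(M)+\sum_P\prod_{j\in P}g(n+jq),
\]
where $P$ runs over the at most $M^2$ nontrivial $k$-APs in $[M]$. If $P$ has
common difference $d$, then $q\mapsto dq$ is an injection into $[H]$. The average
of the corresponding term over $n$ and $q$ is thus at most
$H\Lambda_H(g)/\lfloor H/M\rfloor\leq2M\Lambda_H(g)$. Averaging the inequality and
dividing by $M$ proves the lemma.
\end{proof}

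\begin{proposition}[Varnavides averaging in the primes]\label{prop:transfer}
There is $\gamma=\gamma(k,B)>0$ such that the following holds.
Assume~\eqref{eq:standing} and $H\leq c_0Q$, and let $W,b$ be as in
Section~\ref{sec:sieve}. Let $E\subseteq[Q]$ be such that $Wn+b$ is a prime
exceeding $Z$ for every $n\in E$, and put $f=\frac{\log Q}{\log u}1_E$. Then for
all integers $1\leq M\leq H$,
\[
\E_Gf\ll\rho_k(M)+M^2\big(\Lambda_H(f)+u^{-\gamma}\big).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:major}, we may replace $f$ by $\nu1_E/20$. Apply
Proposition~\ref{prop:model} with
\[
L=u,\qquad m=u^2,\qquad\kappa=u^{-2},\qquad D=\lceil u^{1/2}\rceil,
\qquad S=\lfloor H/u\rfloor.
\]
Its hypotheses hold by~\eqref{eq:sup} and Lemmas~\ref{lem:spread}
and~\ref{lem:pseudo}. In view of~\eqref{eq:cut}, we obtain $g\colon G\to[0,1]$
with $\|f-g\|_H\ll u^{-1/4}$. In particular, $\E_Gf=\E_Gg+O(u^{-1/4})$.
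Lemmas~\ref{lem:shao} and~\ref{lem:pseudo}, with $\xi=u^{-1/5}$, give
$\Lambda_H(g)=\Lambda_H(f)+O(u^{-\gamma_0/5})$. The claim now follows from
Lemma~\ref{lem:var}, with $\gamma=\min(1/4,\gamma_0/5)$.
\end{proof}

\begin{theorem}[Transference]\label{thm:transfer}
Let $k\geq3$ and $B>k2^{k-3}$. There is $c=c(k,B)>0$ such that the following hold
whenever $N\geq100$, $(\log N)^B\leq H\leq N$ and $\CA\subseteq[N]\cap\PP$.
\begin{enumerate}[\rm(i)]
\item If $1/\log H\leq\eta\leq1/2$ and $T_H(\CA)\leq\eta NH/(\log N)^k$, then
\[
\delta(\CA)\ll\log(1/\eta)\,\rho_k(\lceil\eta^{-c}\rceil).
\]
\item If $T_H(\CA)=0$, then $\delta(\CA)\ll\rho_k(\lceil(\log H)^c\rceil)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case~(ii) put $\eta=1/\log H$. In both cases we may assume that $\eta$ is
small, and hence that $H$ and $N$ are large, since otherwise the claim is trivial.
Set $u=\lfloor\eta^{-1/(4k)}\rfloor$. Take $W=1$ in case~(i) and
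$W=\prod_{p\leq u}p\leq4^u$ in case~(ii). Choose a prime $Q\in(2N/W,4N/W]$, and
put $H'=\lfloor c_0H/W\rfloor$. We use Proposition~\ref{prop:transfer}, and its
constants $c_0$ and $\gamma$, for a fixed exponent strictly between $k2^{k-3}$ and
$B$. Since $W=H^{o(1)}$, its hypotheses hold at scale $H'$.

By the pigeonhole principle, there is $0\leq b<W$ for which the set
\[
E=\{n\geq1:Wn+b\in\CA,\ Wn+b>\sqrt N\}
\]
has at least $(|\CA|-\sqrt N)/\varphi(W)$ elements. For
$f=\frac{\log Q}{\log u}1_E$, this gives
\[
\delta(\CA)\ll\frac{\varphi(W)\log u}{W}\,\E_Gf+N^{-1/3}.
\]
The elements of $E$ are less than $Q/2$, and $H'\leq Q/2$. So every progression
counted by $\Lambda_{H'}(f)$ is a progression of integers, and it yields a
progression in $\CA$ of common difference at most $WH'\leq H$. Hence
$\Lambda_{H'}(f)\ll\eta$ in case~(i), and $\Lambda_{H'}(f)=0$ in case~(ii).

Take $c=\gamma/(12k)$ and $M=\lceil\eta^{-c}\rceil\leq H'$. Both
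$M^2(\eta+u^{-\gamma})$ and $N^{-1/3}$ are $\ll1/M\leq\rho_k(M)$.
Proposition~\ref{prop:transfer} therefore gives
\[
\delta(\CA)\ll\frac{\varphi(W)\log u}{W}\,\rho_k(M).
\]
The first factor is at most $\log(1/\eta)$ in case~(i), and it is $O(1)$ in
case~(ii) by Mertens' theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\ell=\log(1/\eta)$, which we may assume to be large, and let
$\alpha=\alpha_k$ be as in~\eqref{eq:OAI}. Behrend's construction shows that
$\alpha\leq1/2$. Below, $c',c'',c'''$ are positive constants depending on $k$, $B$
and $\eps$.

In case~(a), Theorem~\ref{thm:transfer}(i) and~\eqref{eq:OAI} give
\begin{equation}\label{eq:casea}
\delta(\CA)\ll\exp(-c'\ell^\alpha).
\end{equation}

Now assume~(b), with $\eta<1/\log H$. The hypothesis on $\CA$ remains true with
$1/\log H$ in place of $\eta$, so~\eqref{eq:casea} yields
\begin{equation}\label{eq:first}
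\delta(\CA)\ll\exp\big(-c'(\log\log H)^\alpha\big)
\leq\exp\big(-c'(\eps\log\log N)^\alpha\big).
\end{equation}
We also apply Lemma~\ref{lem:var} directly to $1_\CA$, with a prime $Q\in(2N,4N]$
and $M=\lceil\eta^{-1/3}\rceil\leq\lfloor H\rfloor$. Since
$\Lambda_{\lfloor H\rfloor}(1_\CA)\leq\eta$ and $M^2\eta\ll1/M$, we get
\begin{equation}\label{eq:second}
\delta(\CA)\ll(\log N)\rho_k(M)\ll(\log N)\exp(-c''\ell^\alpha).
\end{equation}
If $\log\log N\leq c''\ell^\alpha/2$, then~\eqref{eq:second} gives
$\delta(\CA)\ll\exp(-c''\ell^\alpha/2)$. Otherwise~\eqref{eq:first} gives
$\delta(\CA)\ll\exp(-c'''\ell^{\alpha^2})$. The theorem follows with any
$0<c_k<\alpha^2$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:count} and~\ref{cor:narrow}]
For the first, take $H=N$ and $\eta=\exp(-(\log(3/\delta))^{C_k})\geq1/N$. Since
$\log(3/\delta)\geq\log3>1$, a large $C_k$ forces $N$ to be large. If the claimed
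count failed, Theorem~\ref{thm:main}(b) would give
$\delta\ll_k\exp(-(\log(3/\delta))^{c_kC_k})$, with an implied constant
independent of $C_k$. This is false for all $\delta\in(0,1]$ once $C_k$ is large
enough.

For the second, we may assume that $N$ is large, and we apply
Theorem~\ref{thm:main}(a) with $H=(\log N)^B$ and $\eta=1/\log H$.
\end{proof}

We end with the standard example showing that $c_k$ cannot exceed $1/2$.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $k\geq3$, $N\geq100$, $1\leq H\leq N$ and $0<\eta\leq1$. There is
$\CA\subseteq[N]\cap\PP$ with
\[
T_H(\CA)\leq\frac{\eta NH}{(\log N)^k}\qquad\text{and}\qquad
\delta(\CA)\gg_k\exp\big(-C\sqrt{\log(1/\eta)}\big),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $K$ be large in terms of $k$, and choose a prime $q\in[K/\eta,2K/\eta]$.
By~\cite{Behrend}, some subset of $\Z/q\Z$ of density $\gg\exp(-C\sqrt{\log q})$
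has no nontrivial $3$-AP. By averaging, one of its translates contains the
residues of at least that proportion of the primes up to $N$. Let $\CA$ be the set
of these primes. Every $k$-AP in $\CA$ has common difference divisible by $q$. The
upper bound sieve therefore gives
\[
T_H(\CA)\ll_k\frac N{(\log N)^k}\sum_{d\leq H,\ q\mid d}
\Big(\frac d{\varphi(d)}\Big)^{k-1}\ll_k\frac{NH}{q(\log N)^k},
\]
and the claim follows if $K$ is large enough.
\end{proof}

\end{document}
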